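\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\begin{center}
{\large A short proof of the Forcade--Pollington conjecture}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Let $G$ be a group of order $k$, and suppose that some injection $\varphi\colon\{1,2,\ldots,k\}\to G$ satisfies $\varphi(ab)=\varphi(a)\varphi(b)$ whenever $ab\leq k$. Forcade and Pollington conjectured in 1990 that $G$ must be abelian. Campbell recently proved this, by a counting argument for $k\geq 20$ and a result of Hickerson for smaller $k$. We give a shorter, self-contained proof that treats every $k$ alike and has no case analysis. Its only tools are B\'ezout's identity and Lagrange's theorem.
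\end{abstract}

\section{Introduction}

When $k+1$ is prime, multiplication modulo $k+1$ makes $\{1,2,\ldots,k\}$ into a group in which every product not exceeding $k$ keeps its usual value. Groups with this property arise in connection with Graham's greatest common divisor problem and with colorings of the integers \cite{CCP}, and it is natural to ask whether they must inherit commutativity from the integers.

Let $G$ be a group of order $k$. Following Forcade and Pollington \cite{FP}, we call an injection $\varphi\colon\{1,2,\ldots,k\}\to G$ a \emph{group map} if
\begin{equation}\label{groupmap}
\varphi(ab)=\varphi(a)\varphi(b)\qquad\text{whenever } ab\leq k.
\end{equation}
They conjectured that only abelian groups admit group maps. The problem was publicized by Guy \cite{Guy} and was still recorded as open in 2021 \cite{CCP}. Chandler \cite{Chandler} settled it for odd $k$. According to Guy's report, which we cite through \cite{Campbell}, Chandler and Hickerson each showed that the center of a counterexample has index $4$, $6$, or $8$, and Hickerson excluded all orders up to $9696$.

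In October 2026, Campbell \cite{Campbell} gave the only complete proof known to us. He takes $t$ with $t(t-1)\leq k<t(t+1)$ and embeds the reduced fractions $a/b$ with $a\leq t$ and $b\leq t-1$ in the abelian subgroup generated by $\varphi(1),\ldots,\varphi(t)$. For $t\geq5$, an injection defined in three pieces and checked in six cases shows that there are more than $k/2$ such fractions, so that the subgroup is all of $G$. The orders $k<20$ are covered by Hickerson's result.

We keep Campbell's idea of filling more than half of $G$ with reduced fractions, and we make two changes. First, we apply the idea inductively to the centralizer of each $\varphi(m)$, using the rectangle with sides $m$ and $\lfloor k/m\rfloor$. Second, we count the fractions by a different injection, which sends non-coprime pairs to coprime pairs and increases neither coordinate. It therefore maps every rectangle $\{1,\ldots,m\}\times\{1,\ldots,n\}$ into itself, so there are no boundary corrections and no small orders to treat separately. The whole proof consists of the lemma and the theorem in Section~\ref{secshort}, and uses none of the results just described.

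\begin{remark}
Whether a group map \emph{exists} for every $k$ is a separate question, raised by Forcade, Lamoreaux, and Pollington \cite{FLP}. Forcade and Pollington \cite{FP} found that no abelian group of order $195$ admits one.
\end{remark}

\section{A short solution}\label{secshort}

Groups are written multiplicatively. We start with the count, which rests on the classical relation $br-as=1$ between neighboring Farey fractions $a/b<r/s$ (see \cite[Chapter III]{HW}). Coprime pairs are well known to have limiting density $6/\pi^2>1/2$; what we need is a bound valid in rectangles of every size.

\begin{lemma}\label{lemcount}
For all positive integers $m$ and $n$, the number $N$ of coprime pairs in $B=\{1,\ldots,m\}\times\{1,\ldots,n\}$ is at least $m(n+1)/2$.
\end{lemma}

\begin{proof}
Write a non-coprime pair in $B$ as $(dr,ds)$, with $d\geq2$ and $\gcd(r,s)=1$. By B\'ezout's identity, $r$ has an inverse modulo $s$ among any $s$ consecutive integers. So we may choose integers $a$ and $b$ with
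\begin{equation}\label{bezout}
br-as=1\qquad\text{and}\qquad (d-1)s<b\leq ds.
\end{equation}
Then $b>s\geq1$, and $0<as=br-1<drs$ gives $0<a<dr$. Thus $(a,b)$ is a coprime pair in $B$ with $b\geq2$.

The pair $(a,b)$ determines $(dr,ds)$. Indeed, $s$ is the unique solution of $as\equiv-1\pmod b$ with $0<s<b$, and then \eqref{bezout} gives $r=(as+1)/b$ and $d=\lceil b/s\rceil$.

We have injected the $mn-N$ non-coprime pairs of $B$ into the $N-m$ coprime pairs of $B$ whose second entry is at least $2$. Hence $mn-N\leq N-m$, which is the required bound.
\end{proof}

\begin{theorem}\label{thmmain}
Let $k$ be a positive integer, and let $G$ be a group of order $k$ that admits a group map $\varphi\colon\{1,2,\ldots,k\}\to G$. Then $G$ is abelian.
\end{theorem}

\begin{proof}
Since $\varphi$ is injective and $|G|=k$, it is onto. So it suffices to show, by strong induction on $m$, that $\varphi(m)$ is central for $1\leq m\leq k$. Suppose that $\varphi(a)$ is central for all $a<m$. Put $n=\lfloor k/m\rfloor$, and let $C$ be the centralizer of $\varphi(m)$.

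By the induction hypothesis, $\varphi(1),\ldots,\varphi(m)$ commute pairwise, and in particular they lie in $C$. The elements $\varphi(1),\ldots,\varphi(n)$ also lie in $C$, because \eqref{groupmap} gives $\varphi(m)\varphi(b)=\varphi(mb)=\varphi(b)\varphi(m)$ for $b\leq n$. Hence $C$ contains the quotients
\begin{equation}\label{quotients}
\varphi(a)^{-1}\varphi(b),\qquad 1\leq a\leq m,\quad 1\leq b\leq n,\quad \gcd(a,b)=1.
\end{equation}

These quotients are distinct. For if $\varphi(a)^{-1}\varphi(b)=\varphi(a')^{-1}\varphi(b')$, then multiplying on the left by $\varphi(a')\varphi(a)=\varphi(a)\varphi(a')$ yields
\[
\varphi(a')\varphi(b)=\varphi(a)\varphi(b').
\]
Both $a'b$ and $ab'$ are at most $mn\leq k$, so \eqref{groupmap} and injectivity give $a'b=ab'$. The reduced fractions $a/b$ and $a'/b'$ are thus equal, and $(a,b)=(a',b')$.

Lemma~\ref{lemcount} now gives $|C|\geq m(n+1)/2>k/2$. By Lagrange's theorem $C=G$, that is, $\varphi(m)$ is central.
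\end{proof}

\begin{remark}
Campbell's argument also shows, for $k\geq20$, that $\varphi(1),\ldots,\varphi(t)$ generate $G$, where $t(t-1)\leq k<t(t+1)$. The proof above gives this for every $k$: taking $m=t$, we have $n\leq t$, so the subgroup they generate contains the more than $k/2$ quotients in \eqref{quotients}.
\end{remark}

\subsection*{Acknowledgements}
The cross-multiplication that distinguishes the quotients in \eqref{quotients}, and its combination with a count of coprime pairs and Lagrange's theorem, are due to Campbell \cite[Lemma 3 and Theorem 1]{Campbell}, who credits interactions with GPT-5.6 Pro in developing his proof.

\begin{thebibliography}{9}

\bibitem{CCP}
A.~E. Caicedo, T.~A.~C. Chartier, and P.~P. Pach.
Coloring the $n$-smooth numbers with $n$ colors.
\emph{Electron. J. Combin.} 28 (2021). arXiv:1902.00446.

\bibitem{Campbell}
J.~M. Campbell.
Group maps on initial intervals.
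arXiv:2610.12087, 2026.

\bibitem{Chandler}
K.~A. Chandler.
Groups formed by redefining multiplication.
\emph{Canad. Math. Bull.} 31 (1988), 419--423.

\bibitem{FLP}
R.~Forcade, J.~Lamoreaux, and A.~Pollington.
A group of two problems in groups.
\emph{Amer. Math. Monthly} 93 (1986), 119--121.

\bibitem{FP}
R.~W. Forcade and A.~D. Pollington.
What is special about 195? Groups, $n$th power maps and a problem of Graham.
In \emph{Number Theory (Banff, 1988)}, de Gruyter, Berlin, 1990, 147--155.

\bibitem{Guy}
R.~K. Guy.
Unsolved problems come of age.
\emph{Amer. Math. Monthly} 96 (1989), 903--909.

\bibitem{HW}
G.~H. Hardy and E.~M. Wright.
\emph{An Introduction to the Theory of Numbers}, 6th edition.
Oxford University Press, 2008.

\end{thebibliography}

\end{document}
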